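\documentclass{amsart}
\usepackage{fullpage}

\title{On Rainbow Pentagons in Balanced Colorings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{05C15, 05C35}
\keywords{Complete graph, balanced coloring, rainbow cycle, graph limit}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{restated}{Theorem~\ref{theorem:main}}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{problem}{Problem}

\DeclareMathOperator{\tr}{tr}

\begin{document}

\begin{abstract}
We prove that if the edges of a large complete graph are colored with five colors, and every vertex meets each color about equally often, then there is a rainbow cycle of length five. This settles the pentagon case of a 1993 question of Erd\H{o}s and Tuza. The conclusion also holds for any fixed larger number of colors. As a consequence, every graph with at most five edges, except possibly $K_4$ minus an edge, has a rainbow copy in all large balanced colorings with as many colors as it has edges. We give two examples that show the limits of the result and of the method, and we close with some open problems.
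\end{abstract}
\maketitle

\section{Introduction}

A subgraph of an edge-colored graph is \emph{rainbow} if no two of its edges have the same color. Several different conditions on a coloring of $K_n$ are known to force a rainbow cycle of a given length. One may require many colors in total, as in the anti-Ramsey problem of Erd\H{o}s, Simonovits, and S\'os \cite{ESS}, which Montellano-Ballesteros and Neumann-Lara \cite{MN} solved for cycles. One may instead bound the number of times a color appears at a vertex, as Alon, Jiang, Miller, and Pritikin \cite{AJMP} did. In both settings there are colors to spare.

Erd\H{o}s and Tuza \cite{ET} considered the opposite extreme. Let $F$ be a graph with $m$ edges, and color a large complete graph with exactly $m$ colors, so that every vertex meets each color equally often. Must there be a rainbow copy of $F$? They proved that there must be when $F$ is a forest, a triangle, or a four-cycle. They also suggested that the simplest counterexamples might be the six-edge graphs $K_4$, $C_6$, and $2K_3$. Axenovich and Clemen \cite{AC} found the first counterexamples, which include most cliques, and Clemen and Wagner \cite{CW} showed that $K_4$ is one. To our knowledge, no cycle of length greater than four has been decided in the literature.

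We show that the answer is yes for the pentagon $C_5$. The coloring need only be approximately balanced, and a positive proportion of all pentagons are then rainbow. The proof begins with two vertices whose neighborhoods are nearly identical. In the absence of rainbow pentagons, such a pair restricts the colors on the two-edge paths to every other vertex. We sum these restrictions to get an inequality that must be tight, and then find a rainbow pentagon in the case of equality.

The hexagon, which Erd\H{o}s singled out in \cite{E}, behaves differently: a parity construction avoids it in approximately balanced colorings. We do not decide whether it can be avoided in large exactly balanced ones.

The paper is arranged as follows. Section~\ref{section:prelim} passes to limits of colorings, and Section~\ref{section:question} states the questions and the main result. Section~\ref{section:examples} contains the two examples. In Section~\ref{section:weaker} we prove the result for six or more colors, which needs only a count, and in Section~\ref{section:main} we prove it for five. The last two sections treat other small graphs and open problems.

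\section{Preliminaries}\label{section:prelim}

We write $[k]=\{1,\dots,k\}$.

\begin{definition*}
A \emph{$(k,d)$-coloring} of $K_n$ is an edge-coloring with colors from $[k]$ in which every vertex meets at least $d$ edges of each color. It is \emph{balanced} if $d=(n-1)/k$.

A \emph{limit $k$-coloring} is a list of symmetric measurable functions $W_1,\dots,W_k\colon\Omega^2\to[0,1]$ with $\sum_a W_a=1$, where $\Omega=[0,k]$ carries Lebesgue measure. It is \emph{balanced} if $\int W_a(x,v)\,dv=1$ for all $a$ and $x$. If each edge $ij$ of a finite graph $F$ has a color $c(ij)$, the \emph{density} of this colored graph is
\[
k^{-|V(F)|}\int_{\Omega^{V(F)}}\prod_{ij\in E(F)}W_{c(ij)}(v_i,v_j)\,dv .
\]
The limit coloring \emph{contains a rainbow $F$} if some rainbow coloring of $F$ has positive density.
\end{definition*}

We freely delete null sets from $\Omega$. The only substantial outside result we need is the following.

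\begin{theorem}[Lov\'asz and Szegedy {\cite[Section~2]{LS}}]\label{theorem:limit}
Every sequence of $k$-edge-colorings of complete graphs, with orders tending to infinity, has a subsequence that converges to a limit $k$-coloring in the following sense. For each finite edge-colored graph $F$, the probability that a uniformly random map from $V(F)$ to the complete graph preserves all edge colors tends to the density of $F$.
\end{theorem}

\begin{corollary}\label{corollary:transfer}
Suppose that every balanced limit $k$-coloring contains a rainbow $F$. Then there is an $\varepsilon>0$ such that, for all large $n$, every $(k,(1/k-\varepsilon)n)$-coloring of $K_n$ has at least $\varepsilon n^{|V(F)|}$ rainbow copies of $F$.
\end{corollary}
\begin{proof}
Otherwise, take counterexamples with $\varepsilon\to0$ and $n\to\infty$, and pass to a limit. In these colorings every vertex has degree $(1/k+o(1))n$ in every color. The densities of the monochromatic paths with one and two edges therefore show that $\int W_a(x,v)\,dv$, as a function of $x$, has mean $1$ and variance $0$. So the limit is balanced after a null set is deleted. But every rainbow coloring of $F$ has density $0$ in it.
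\end{proof}

In a balanced limit coloring, we record the two-edge paths from $x$ to $y$ in the matrix
\[
M_{xy}(a,b)=\int W_a(x,v)W_b(y,v)\,dv \qquad (a,b\in[k]).
\]
Balance gives two facts. The matrix $M_{xy}$ is doubly stochastic, and
\begin{equation}\label{eq:mean}
\int M_{xy}(a,b)\,dy=1\qquad\text{for all $x$, $a$, and $b$.}
\end{equation}
Let $G_{xy}=G_{yx}$ be the graph on the set of \emph{colors} in which distinct $a$ and $b$ are adjacent when $M_{xy}(a,b)+M_{xy}(b,a)>0$. For $U\subseteq[k]$, the \emph{weight} of $G_{xy}[U]$ is the sum of $M_{xy}(a,b)$ over all ordered pairs of distinct $a,b\in U$.

\begin{lemma}\label{lemma:star}
If $G_{xy}[U]$ has no two disjoint edges, then either its weight is at most $2$, or its edges form a triangle and its weight is at most $3$.
\end{lemma}
\begin{proof}
Pairwise intersecting edges form a star or a triangle. The entries belonging to a star lie in one row and one column of $M_{xy}$. Those belonging to a triangle lie in three rows.
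\end{proof}

\section{The Questions and the Main Result}\label{section:question}

Let $F$ be a graph with $m$ edges. Erd\H{o}s and Tuza \cite{ET} asked the following two questions; see also \cite{E,AC}.

\begin{question}\label{question:one}
For large $n\equiv1\pmod m$, does every balanced $m$-coloring of $K_n$ contain a rainbow $F$?
\end{question}

\begin{question}\label{question:two}
For large $n$, does every $(m+1,\lfloor(n-1)/(m+1)\rfloor)$-coloring of $K_n$ contain a rainbow $F$?
\end{question}

Both have negative answers for suitable cliques \cite{AC}. The cases $k=5$ and $k=6$ of our main theorem show that both have positive answers for the pentagon.

\begin{theorem}\label{theorem:main}
For every $k\ge5$ there is an $\varepsilon>0$ such that, for all large $n$, every $(k,(1/k-\varepsilon)n)$-coloring of $K_n$ has at least $\varepsilon n^5$ rainbow pentagons.
\end{theorem}

The proof uses compactness and gives no explicit $\varepsilon$. In the following consequence, the \emph{diamond} is $K_4$ minus an edge, and isolated vertices are ignored.

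\begin{corollary}\label{corollary:small}
Let $F$ have at most five edges. Then the answer to Question~\ref{question:two} is yes. The answer to Question~\ref{question:one} is also yes, except possibly when $F$ is the diamond.
\end{corollary}

\section{Two Examples}\label{section:examples}

The first example is the parity construction of Erd\H{o}s and Tuza \cite{ET}. It shows that, for $k=5$, the degree in Theorem~\ref{theorem:main} cannot be lowered below $n/6$. It also shows that the analogous theorem for hexagons and six colors is false.

\begin{claim}\label{claim:parity}
For $m\in\{5,6\}$ there are $(m,(1/6-o(1))n)$-colorings of $K_n$ with no rainbow $m$-cycle.
\end{claim}
\begin{proof}
Split the vertices into two nearly equal halves. Color the edges between the halves at random with $1,2,3$, and the other edges at random with $4,\dots,m$. By Chernoff's bound, the degrees are as required with high probability. A rainbow $m$-cycle uses every color once, so it would cross between the halves exactly three times. This is impossible.
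\end{proof}

The second example shows that, with five colors, many vertices can lie on no rainbow pentagon. It will reappear as the case of equality in Section~\ref{section:main}.

\begin{claim}\label{claim:nearmiss}
There are $(5,(1/5-o(1))n)$-colorings of $K_n$ in which $\lfloor n/5\rfloor$ vertices lie on no rainbow pentagon.
\end{claim}
\begin{proof}
Take five nearly equal parts $V_1,\dots,V_5$, and give color $5$ to the edges inside the parts. For $a\in[4]$, give color $a$ to the edges between $V_5$ and $V_a$. For distinct $a,b\in[4]$, color the edges between $V_a$ and $V_b$ at random with the two colors of $[4]\setminus\{a,b\}$. The degrees are again as required with high probability.

A rainbow pentagon has exactly one edge inside a part. If it meets $V_5$, its other four edges form a closed walk through parts $V_5,V_a,V_c,V_b,V_5$. Since it is rainbow, $a\ne b$ and $c\ne5$. Let $d$ be the element of $[4]\setminus\{a,b,c\}$. The colors $a$ and $b$ are used by the two edges leaving $V_5$, so both middle edges have color $d$, a contradiction.
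\end{proof}

\section{Building Toward the Main Result}\label{section:weaker}

We first treat the case in which there is a spare color.

\begin{theorem}[weaker form of Theorem~\ref{theorem:main}]\label{theorem:weaker}
For $k\ge6$, every balanced limit $k$-coloring contains a rainbow pentagon.
\end{theorem}

We need two lemmas, which will also be used for $k=5$. The first finds vertices with nearly identical neighborhoods. It uses the neighborhood distance, a standard tool for graph limits \cite{LS2}:
\[
\rho(x,z)=\sum_a\int|W_a(x,v)-W_a(z,v)|\,dv .
\]
Write $B(x,\eta)=\{z:\rho(x,z)<\eta\}$. Note that
\begin{equation}\label{eq:lip}
|M_{xy}(a,b)-M_{zy}(a,b)|\le\rho(x,z).
\end{equation}

\begin{lemma}\label{lemma:twin}
In a balanced limit $k$-coloring, for almost every $x$ there is a color $\ell$ such that
\[
\int_{B(x,\eta)}W_\ell(x,z)\,dz>0\qquad\text{for all $\eta>0$.}
\]
Moreover, $M_{xz}(a,a)>0$ for every color $a$ and every $z\in B(x,1/k)$.
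\end{lemma}
\begin{proof}
Since $L^1(\Omega)$ is separable, for each $j$ we can cover $\Omega$ by countably many measurable sets of $\rho$-diameter less than $1/j$. Discard those that are null. Every remaining point $x$ has all its balls $B(x,\eta)$ of positive measure. As $\sum_aW_a=1$, some color has positive integral over each ball. The balls are nested and there are finitely many colors, so one color works for all of them.

By the Cauchy--Schwarz inequality, $M_{xx}(a,a)=\int W_a(x,v)^2\,dv\ge1/k$. The last assertion now follows from \eqref{eq:lip}.
\end{proof}

\begin{definition*}
A triple $(x,y,z)$ is \emph{clean} if there are no edges $e\in G_{xy}$ and $f\in G_{xz}$ and color $c$ such that $W_c(y,z)>0$ and the sets $e$, $f$, $\{c\}$ are pairwise disjoint.
\end{definition*}

\begin{lemma}\label{lemma:base}
Suppose that a balanced limit $k$-coloring contains no rainbow pentagon. Then there are a point $x$ and a color $\ell$ with the following properties.
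\begin{enumerate}
\item[(a)] The triple $(x,y,z)$ is clean for almost every $(y,z)$.
\item[(b)] For almost every $y$, the graph $G_{xy}-\ell$ has no two disjoint edges.
\item[(c)] For every color $a$, we have $\int W_\ell(x,z)M_{xz}(a,a)\,dz>0$.
\end{enumerate}
\end{lemma}
\begin{proof}
The integral of $M_{xy}(a,b)\,W_c(y,z)\,M_{zx}(a',b')$ over $\Omega^3$ is $k^5$ times the density of the pentagon with colors $a,b,c,a',b'$. It vanishes when these colors are distinct, so almost every triple is clean. Choose $x$ and $\ell$ as in Lemma~\ref{lemma:twin}, such that both $(x,y,z)$ and $(y,x,z)$ are clean for almost every $(y,z)$. Then (a) and (c) hold.

Suppose that (b) fails. Then there are disjoint pairs $e$ and $f$ avoiding $\ell$, a number $\eta>0$, and a set of points $y$ of positive measure, such that $M_{xy}$ has an entry greater than $\eta$ belonging to each of $e$ and $f$. For such $y$ and any $z\in B(x,\eta)$, we have $e\in G_{yx}$, and $f\in G_{yz}$ by \eqref{eq:lip}. The points $z\in B(x,\eta)$ with $W_\ell(x,z)>0$ have positive measure, and for them $(y,x,z)$ is not clean. This contradicts the choice of $x$.
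\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:weaker}]
Suppose there is no rainbow pentagon, and take $x$ and $\ell$ from Lemma~\ref{lemma:base}. By \eqref{eq:mean}, the weight of $G_{xy}-\ell$ integrates over $y$ to $(k-1)(k-2)$. By Lemma~\ref{lemma:star}, this weight is at most $3$ almost everywhere. Hence $(k-1)(k-2)\le3k$, which is false for $k\ge6$.
\end{proof}

\section{Proof of the Main Result}\label{section:main}

We repeat the statement to be proved.

\begin{restated}
For every $k\ge5$ there is an $\varepsilon>0$ such that, for all large $n$, every $(k,(1/k-\varepsilon)n)$-coloring of $K_n$ has at least $\varepsilon n^5$ rainbow pentagons.
\end{restated}

By Corollary~\ref{corollary:transfer} and Theorem~\ref{theorem:weaker}, it remains to rule out a balanced limit $5$-coloring with no rainbow pentagon. Assume that one exists. Fix $x$ and $\ell$ from Lemma~\ref{lemma:base}, and name the colors so that $\ell=5$. Write $M_z=M_{xz}$ and $G_z=G_{xz}$, and let $w(z)$ be the weight of $G_z-5$.

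It is convenient for each point to have a definite color to $x$. So we split each point $z$ into five copies, and give the $a$th copy the measure $W_a(x,z)\,dz$. Copies inherit the values of all functions from their originals. Since $\sum_aW_a=1$, this changes no integral or density, and statements true almost everywhere remain so. The $a$th copies form a set $N_a$ of measure $1$, and
\[
M_z(a,b)=\int_{N_a}W_b(z,v)\,dv .
\]
We call this the amount of color $b$ that $z$ \emph{sends} to $N_a$. Each point sends a total of $1$ in each color. A color $c$ is \emph{absent} between two sets if $W_c=0$ almost everywhere on their product. Inclusions between sets are understood up to null sets.

For $d\in[4]$, let $T_d$ be the set of points $z$ for which $G_z$ contains the triangle on $[4]\setminus\{d\}$. Define
\[
A_d=\int_{N_5}\ \sum_{a\in[4]\setminus\{d\}}M_z(a,d)\,dz,
\qquad
E_d=\int_{T_d\setminus N_5}\max\{w(z)-2,\,0\}\,dz .
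\]
The integral of $w$ over $N_5$ is $\sum_dA_d$. The complement of $N_5$ has measure $4$, and by Lemmas~\ref{lemma:star} and~\ref{lemma:base}(b) we have $w\le2$ almost everywhere outside the sets $T_d$. Therefore \eqref{eq:mean} gives
\begin{equation}\label{eq:count}
12=\int w(z)\,dz\le8+\sum_{d=1}^4(A_d+E_d).
\end{equation}
Two lemmas finish the proof. The first shows that \eqref{eq:count} must be tight, and the second rules out the tight case.

\begin{lemma}\label{lemma:bound}
For each $d\in[4]$ we have $A_d+E_d\le1$. If equality holds, then almost every $z\in N_d$ lies in $T_d$ and has $w(z)=3$.
\end{lemma}
\begin{proof}
By symmetry we may take $d=4$. Put $S=\{1,2,3\}$ and $N_S=N_1\cup N_2\cup N_3$. Thus $A_4$ is the total amount of color $4$ between $N_5$ and $N_S$. By Lemma~\ref{lemma:base}(c),
\[
\delta:=\int_{N_5}M_z(4,4)\,dz>0 .
\]
If $T_4$ is null, then $E_4=0$ and $A_4\le\int_{N_5}(1-M_z(4,4))\,dz=1-\delta<1$. So assume that $T_4$ has positive measure.

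Call $y\in T_4$ a \emph{partner} if $G_y-5$ has no two disjoint edges and $(x,y,z)$ is clean for almost every $z$. Almost every point of $T_4$ is a partner. For a partner $y$, set
\[
\lambda(y)=M_y(4,4),\qquad t(y)=\sum_{a\in S}M_y(a,5).
\]
An edge of $G_y$ from $4$ to $S$ would be disjoint from a side of the triangle on $S$, so there is no such edge. The row and column sums of $M_y$ now give
\begin{equation}\label{eq:partner}
M_y(4,5)=1-\lambda(y),\qquad t(y)\le\lambda(y),\qquad w(y)\le3-t(y).
\end{equation}
Here the second statement comes from column $5$, and the third from the rows indexed by $S$. In particular, the integrand of $E_4$ is at most $1$ almost everywhere.

Now fix any partner $y$, and write $\lambda=\lambda(y)$ and $t=t(y)$. Split the points once more, this time by their color to $y$. Then $N_a$ is divided into sets $C_{ab}$ of measure $M_y(a,b)$, and $W_b(y,z)>0$ for almost every $z$ in $C_{*b}:=\bigcup_aC_{ab}$. Cleanness gives the following rule.

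\smallskip
\noindent$(*)$ \emph{Suppose that $e\in G_y$ and $[5]\setminus e=\{a,b,c\}$. Then $ac\notin G_z$ for almost every $z\in C_{*b}$. In particular, color $c$ is absent between $N_a$ and $C_{*b}$.}
\smallskip

We name four sets:
\[
P=C_{44},\qquad Q=C_{45},\qquad R=\bigcup_{a\in S}C_{a5},\qquad Y=\bigcup_{a,b\in S}C_{ab}.
\]
Then $N_4=P\cup Q$ and $N_S=R\cup Y$, and the measures of $P$, $Q$, $R$ are $\lambda$, $1-\lambda$, $t$. Since $G_y$ contains the triangle on $S$, rule $(*)$ applies whenever $\{a,b,c\}=\{s,4,5\}$ with $s\in S$. We use four instances.
\[
\begin{array}{c|l}
(a,b,c)&\text{consequence}\\ \hline
(5,s,4)&\text{color $4$ is absent between $N_5$ and $Y$}\\
(4,5,s)&\text{the colors of $S$ are absent between $P\cup Q$ and $R$}\\
(s,4,5)&\text{color $5$ is absent between $R$ and $P$}\\
(s,5,4)&\text{color $4$ is absent between $R$ and $Q$}
\end{array}
\]
By the last three lines, only color $4$ occurs between $R$ and $P$, and only color $5$ occurs between $R$ and $Q$. So almost every point of $R$ sends $\lambda$ of color $4$ to $P$, and hence at most $1-\lambda$ of it to $N_5$. Together with the first line, this gives
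\begin{equation}\label{eq:A}
A_4\le t(1-\lambda).
\end{equation}
If $\lambda<1$, then $45\in G_y$ by \eqref{eq:partner}. Rule $(*)$ with $e=45$ then shows that, for almost every $z\in Y$, a side of the triangle on $S$ is missing from $G_z$. Thus
\begin{equation}\label{eq:T}
T_4\setminus N_5\subseteq P\cup Q\cup R\qquad\text{if $\lambda<1$.}
\end{equation}

All of this holds for every partner. We now choose one according to three cases.

\emph{Case 1: every partner has $\lambda=1$.} Then $A_4=0$ by \eqref{eq:A}. Also $M_z(4,4)=1$ almost everywhere on $T_4$, so by \eqref{eq:mean},
\[
E_4\le\int_{\Omega\setminus N_5}M_z(4,4)\,dz=1-\delta<1.
\]

\emph{Case 2: some partner has $\lambda<1$ and $t=0$.} Choose it as $y$. Then $A_4=0$ by \eqref{eq:A}, and $T_4\setminus N_5\subseteq N_4$ by \eqref{eq:T}. Hence $E_4\le1$. Equality requires that almost every $z\in N_4$ lies in $T_4$ and has $w(z)=3$.

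\emph{Case 3: some partner has $\lambda<1$, and every such partner has $t>0$.} Choose one as $y$. We estimate the contributions of $P$, $Q$, and $R$ to $E_4$.
\begin{itemize}
\item Since $t>0$, the graph $G_y$ has an edge $5s$ with $s\in S$. By $(*)$ with $e=5s$ and $b=4$, for almost every $z\in P$ the edge $S\setminus\{s\}$ is missing from $G_z$. So $P$ contributes nothing.
\item Almost every $z\in Q\cap T_4$ is a partner and sends $t$ of color $5$ to $R\subseteq N_S$. Then $t(z)\ge t$, so $w(z)\le3-t$ by \eqref{eq:partner}. As $t\le1$, the set $Q$ contributes at most $(1-\lambda)(1-t)$.
\item Almost every $z\in R\cap T_4$ is a partner and sends $1-\lambda>0$ of color $5$ to $Q\subseteq N_4$, so $\lambda(z)<1$. By the assumption of this case, $t(z)>0$, and so $w(z)<3$. Since $R$ has measure $t>0$, it contributes strictly less than $t$.
\end{itemize}
Combining these estimates with \eqref{eq:partner}, \eqref{eq:A}, and \eqref{eq:T}, we obtain
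\[
A_4+E_4<t(1-\lambda)+(1-\lambda)(1-t)+t=1-\lambda+t\le1.
\]
The inequality therefore holds in every case, and equality can occur only in Case~2.
\end{proof}

\begin{lemma}\label{lemma:equality}
It is impossible that, for every $d\in[4]$, almost every $z\in N_d$ lies in $T_d$ and has $w(z)=3$.
\end{lemma}
\begin{proof}
Suppose that this happens. For almost every $z\in N_d$, the submatrix of $M_z$ on $[4]\setminus\{d\}$ has off-diagonal sum $3$. It is therefore doubly stochastic with zero diagonal, and we draw two conclusions.
\begin{enumerate}
\item[(i)] The point $z$ sends only the colors $d$ and $5$ to $N_d\cup N_5$, and it sends these colors nowhere else.
\item[(ii)] If $[4]\setminus\{d\}=\{a,b,c\}$, then $M_z(a,a)=0$ and $M_z(a,b)=1-M_z(a,c)=M_z(b,c)$.
\end{enumerate}

We first show that color $5$ is absent between $N_1$ and $N_5$. If it is not, the set $Z$ of points $z\in N_5$ with $M_z(1,5)>0$ has positive measure. We have $15\in G_z$ for $z\in Z$, and $34\in G_y$ for almost every $y\in N_2$. By Lemma~\ref{lemma:base}(a), color $2$ is absent between $N_2$ and $Z$. By (i), only color $5$ occurs between these sets. Then almost every $z\in Z$ sends $1$ of color $5$ to $N_2$ and a positive amount to $N_1$, which is too much.

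It follows from (i) that almost every point of $N_1$ sends all of its color $5$ to $N_1$. Since $N_1$ has measure $1$,
\begin{equation}\label{eq:clique}
W_5=1\quad\text{almost everywhere on $N_1\times N_1$.}
\end{equation}

By (i) and (ii), only the colors $3$ and $4$ occur between $N_1$ and $N_2$. Exchanging their names if necessary, we may assume that color $3$ is not absent there. Choose $(z_1,z_2)\in N_1\times N_2$ at random, with density proportional to $W_3$. We extend this edge to a random path, using (ii) at each step.
\begin{itemize}
\item Almost surely $M_{z_2}(1,3)>0$, so $M_{z_2}(3,4)>0$. Choose $z_3\in N_3$ with density proportional to $W_4(z_2,\cdot)$.
\item Almost surely $M_{z_3}(2,4)>0$, so $M_{z_3}(4,1)>0$. Choose $z_4\in N_4$ with density proportional to $W_1(z_3,\cdot)$.
\item Almost surely $M_{z_4}(3,1)>0$, so $M_{z_4}(1,2)>0$. Choose $z_5\in N_1$ with density proportional to $W_2(z_4,\cdot)$.
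\end{itemize}
Each ``almost surely'' holds because the points that send none of a color to a set receive none of that color from it, and all the laws involved are absolutely continuous. The joint law of $(z_1,\dots,z_5)$ is absolutely continuous too, so \eqref{eq:clique} gives $W_5(z_5,z_1)=1$ almost surely. Hence
\[
W_3(z_1,z_2)\,W_4(z_2,z_3)\,W_1(z_3,z_4)\,W_2(z_4,z_5)\,W_5(z_5,z_1)>0
\]
on a set of positive measure. This is a rainbow pentagon, contrary to our assumption.
\end{proof}

By \eqref{eq:count} and Lemma~\ref{lemma:bound}, we have $A_d+E_d=1$ for all four values of $d$. The equality statement of Lemma~\ref{lemma:bound} then contradicts Lemma~\ref{lemma:equality}. This proves Theorem~\ref{theorem:main}.

\section{Other Small Graphs}

The remaining cases of Corollary~\ref{corollary:small} need only averaging. The triangle with three colors and the four-cycle with four colors are due to Erd\H{o}s and Tuza \cite{ET}; the argument below happens to include them.

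\begin{proof}[Proof of Corollary~\ref{corollary:small}]
We first show that a balanced limit $k$-coloring contains a rainbow triangle if $k\ge3$, a rainbow four-cycle if $k\ge4$, and a rainbow diamond if $k\ge6$.

Choose $(x,y)$ uniformly, and then a color $c$ with probability $W_c(x,y)$. The weight of $G_{xy}-c$ is $k-2-\tr M_{xy}+2M_{xy}(c,c)$. By \eqref{eq:mean}, the mean of $\tr M_{xy}$ is $1$. The mean of $M_{xy}(c,c)$ is a positive multiple of the total density of monochromatic triangles, which is positive by Ramsey's theorem. So the weight exceeds $k-3$ with positive probability. For $k\ge3$ this gives a rainbow triangle. For $k\ge6$, Lemma~\ref{lemma:star} gives two disjoint edges in $G_{xy}-c$, and hence a rainbow diamond.

If there is no rainbow four-cycle, then almost every $G_{xy}$ has no two disjoint edges, and so has weight at most $3$. The mean weight is $k-1$. For $k\ge4$, this forces $k=4$ and forces almost every $G_{xy}$ to be a triangle of weight $3$. Then almost every $M_{xy}$ has a zero on its diagonal, contrary to Lemma~\ref{lemma:twin}.

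Corollary~\ref{corollary:transfer} carries these three statements over to finite colorings, and Theorem~\ref{theorem:main} supplies the pentagon. A graph with at most five edges, other than the diamond, has at most one cycle. Embed a rainbow copy of that cycle, if there is one, and add the other edges one at a time, each with a new endpoint and an unused color. This is possible because every vertex has linear degree in every color.
\end{proof}

\section{Further Directions}

The most prominent case of Question~\ref{question:one} for cycles is still open.

\begin{problem}[Erd\H{o}s and Tuza \cite{ET,E}]
Does every balanced $6$-coloring of a large complete graph contain a rainbow hexagon?
\end{problem}

In view of Claim~\ref{claim:parity}, a positive answer would have to use exact balance. A natural first step is to decide whether every balanced limit $6$-coloring with no rainbow hexagon has two halves, with three colors between them and the other three inside them.

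\begin{problem}
Settle Question~\ref{question:one} for the diamond.
\end{problem}

By Corollary~\ref{corollary:small} and \cite{CW}, either the diamond is the unique counterexample with the fewest edges, or $K_4$ is a counterexample with the fewest edges.

\begin{problem}
Determine the infimum of those $\alpha$ for which every $(5,\alpha n)$-coloring of a large $K_n$ contains a rainbow pentagon.
\end{problem}

By Claim~\ref{claim:parity} and Theorem~\ref{theorem:main}, this number is at least $1/6$ and strictly less than $1/5$.

\end{document}
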